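# Protected gap edges and sharp localization thresholds in off-diagonal mosaic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chain in which every $\kappa$th hopping amplitude is $1+\lambda\cos(2\pi\alpha j+\phi)$ and all others are $1$. The constant offset places it outside the exactly solvable mosaic models. For every $\kappa\ge2$ and every irrational $\alpha$, we prove that the Lyapunov exponent becomes positive on part of the spectrum at a single threshold $\lambda_c<1$, which we bound explicitly and evaluate for large $\kappa$. We also prove that topology limits localization. For $0<|\lambda|<2$ there are $\kappa-1$ topological gaps, and the Lyapunov exponent vanishes exactly at both edges of each. For $\kappa=2$, its minimum over the spectrum is $\frac12\max\{0,\ln(|\lambda|/2)\}$. For Diophantine $\alpha$ and almost every $\phi$, the spectrum is purely absolutely continuous below $\lambda_c$, and extended and exponentially localized states coexist precisely when $\lambda_c<|\lambda|<1$.

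## I. Introduction

Hopping modulations control two properties of a one-dimensional lattice. The first is its topology. In the Su-Schrieffer-Heeger (SSH) chain, a winding number decides whether edge modes exist [1]. This number stays quantized when the hoppings are random and the bulk is localized [2]. A topological phase therefore does not, in general, need any delocalized state.

The second is localization. The Aubry-André-Harper model has a transition at finite modulation [3], and the diagonal mosaic lattice has exact mobility edges [4,5]. Zeng and Lü introduced the off-diagonal mosaic lattice [6]. They observed edge modes at fixed energies and found numerically that localization begins near $|\lambda|=0.55$ when every second bond is modulated. That case is a quasiperiodic SSH chain, for which Tang *et al.* reported numerically a gapped topological phase with a localized bulk [7].

Exact results exist for related chains: mosaic hopping without a constant offset [8], hopping matched by on-site terms [9,10], and a mass-spring SSH chain [11]. They use Avila's global theory [12], which gives a closed formula when the transfer matrix contains a single harmonic. With the offset, the squared hopping contains two harmonics, and that computation gives only a lower bound. To our knowledge, no localization transition has been proved for the lattice of Ref. [6].

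In this paper we prove the transition and find three sharp thresholds. Localization appears at $\lambda_c$. Extended states disappear at $|\lambda|=1$. For $\kappa=2$, the localization length is bounded on the spectrum only when $|\lambda|>2$. The last two statements follow from a mechanism that appears to be new: the winding number of a gap forces the Lyapunov exponent to vanish at its edges. Our starting point is a duality formula modeled on the multiplicative Jensen formula of Ge, Jitomirskaya, You and Zhou [13]; see also [14]. The new ingredients are a winding argument and a positivity property of the dual chain.

Section II defines the model and its dual. Section III proves the winding argument for commensurate lattices. Section IV contains the main theorems, and Sec. V summarizes them and lists what remains open.

## II. Model Hamiltonian

On the infinite chain, let

$$
H=\sum_j t_j c_{j+1}^\dagger c_j+\mathrm{H.c.},\qquad
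t_j=\begin{cases}w_s,&j=s\kappa,\\ 1,&\text{otherwise},\end{cases}\tag{1}
$$

where $w_s=w(\phi+s\omega)$, $w(\theta)=1+\lambda\cos\theta$, $\omega=2\pi\kappa\alpha$ and $\kappa\ge2$. A shift of $\phi$ lets us take $\lambda>0$. Put

$$
R=e^h=\frac{1+\sqrt{1-\lambda^2}}{\lambda}\quad(\lambda\le1),\qquad h=0\quad(\lambda\ge1).
$$

With $\langle\cdot\rangle$ the average over an angle, Jensen's formula gives

$$
\langle\ln|w(\cdot+i\epsilon)|\rangle=\ln(\lambda/2)+\max(h,|\epsilon|).\tag{2}
$$

For irrational $\alpha$, the spectrum $\Sigma$ is independent of $\phi$, symmetric about zero, and has no isolated points. We write $E_*=\max\Sigma$, and $\gamma(E)$ for the Lyapunov exponent per site.

**Reduction to an SSH chain.** Let $U_n$ be the Chebyshev polynomials of the second kind, and define

$$
a=U_{\kappa-2}(E/2),\qquad u=U_{\kappa-1}(E/2),\qquad \delta=a\lambda/2 .\tag{3}
$$

They satisfy $u^2=1+aU_\kappa(E/2)$. Keep the amplitudes $x_s=\psi_{s\kappa}$ and $y_s=\psi_{s\kappa+1}$ on the modulated bonds. If $a\ne0$, the other sites can be eliminated, and $H\psi=E\psi$ becomes

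$$
x_{s+1}+aw_sx_s=uy_s,\qquad y_{s-1}+aw_sy_s=ux_s .\tag{4}
$$

This is the eigenvalue equation, at energy $u$, of the SSH operator

$$
\mathcal H_a=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad D=S+aw,\qquad (Sx)_s=x_{s+1}.
$$

The Schur complement of $H-E$ is $(\mathcal H_a-u)/a$, so $E\in\Sigma$ exactly when $u\in\sigma(\mathcal H_a)$. We sometimes treat $a$ and $u$ as free parameters, and then $\kappa\gamma$ means the exponent of Eq. (4) per cell.

The transfer matrix acting on $(x_s,y_{s-1})$ is $C/(aw)$, where

$$
C(\theta)=\begin{pmatrix}u^2-a^2w(\theta)^2&-u\\u&-1\end{pmatrix}.
$$

Let $\Lambda(\epsilon)$ be the top Lyapunov exponent of $C(\cdot+i\epsilon)$. It is even in $\epsilon$, and $\Lambda(0)=\kappa\gamma+\ln|\delta|+h$.

**The dual chain.** Fourier transformation of Eq. (4), carried out in Appendix A, gives a real chain with transfer matrix

$$
T(p)=\begin{pmatrix}M(p)/\delta&-I\\I&0\end{pmatrix},\qquad
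M(p)=\begin{pmatrix}a+\cos p&u+\sin p\\u-\sin p&a+\cos p\end{pmatrix}.\tag{5}
$$

Since $\sigma_xM$ is symmetric, $T$ is symplectic. Its Lyapunov exponents over $p\mapsto p+\omega$ are $\pm g_1,\pm g_2$, with $0\le g_1\le g_2$. The central quantity is

$$
F=g_2+\ln|\delta| .
$$

It is the top exponent of the rescaled recursion

$$
\xi_{n+1}=M(p+n\omega)\,\xi_n-\delta^2\xi_{n-1},\tag{6}
$$

which also defines $F$ when $a=0$.

We use three known facts about analytic cocycles at an irrational frequency. The determinant is allowed to vanish.

- **(F1)** All Lyapunov exponents are jointly continuous in the cocycle and the frequency [15, Theorem 1.5]. At a rational frequency with denominator $q$, they equal $q^{-1}\langle\ln|\mu|\rangle$, where $\mu$ runs over the eigenvalues of the $q$-step product, ordered by modulus.
- **(F2)** If the top exponent is $\ell$ and $\eta>0$, the $n$-step product has norm at most $c\,e^{n(\ell+\eta)}$. This holds uniformly in the phase and for all sufficiently close frequencies [15,16].
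- **(F3)** For $a\ne0$, we have $u\notin\sigma(\mathcal H_a)$ if and only if $\gamma>0$ and $\Lambda$ is constant near $\epsilon=0$. Both conditions are equivalent to a dominated splitting for $C$, by [17] and [15, Theorem 1.2] respectively.

## III. Topological phases in commensurate lattices

Let $\omega=2\pi l/q$ with $l$ and $q$ coprime. At the energies

$$
E_m=2\cos(m\pi/\kappa),\qquad m=1,\dots,\kappa-1,
$$

we have $u=0$ and $a=\pm1$, so Eq. (4) decouples. The solution with $x\equiv0$ is an edge mode of the half-chain $j\ge1$ when $|w_1\cdots w_q|>1$. The solution with $y\equiv0$ is an edge mode of the half-chain $j\ge2$ when $|w_1\cdots w_q|<1$. These are the constant-energy modes seen in Ref. [6]. For $\alpha=1/2$, $\kappa=3$ and $\phi=0$ the product is $1-\lambda^2$, so the value $1.4$ found there is $\sqrt2$.

When $|a^qw_1\cdots w_q|<1$, the Bloch determinant $\det D=a^qw_1\cdots w_q\pm e^{iqk}$ winds around zero. We call this regime topological. The next lemma shows that the winding constrains the dual chain throughout the gap.

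Write $T_q(k)=T(k+q\omega)\cdots T(k+\omega)$, with eigenvalues $\mu_1^{\pm1},\mu_2^{\pm1}$ ordered so that $|\mu_2|\ge|\mu_1|\ge1$.

**Lemma 1.** *Let $a\neq0$. Suppose that, for every $\phi$, $|a^qw_1\cdots w_q|<1$ and $\mathcal H_a$ has no spectrum in $[-|u|,|u|]$. Then for all real $k$,*

$$
|\operatorname{tr}T_q(k)|\le4|\delta|^{-q},\qquad |\mu_2/\mu_1|\le7|\delta|^{-q}.
$$

*Proof.* The trace is a real trigonometric polynomial of degree $q$, invariant under $k\mapsto k+\omega$. Its top harmonic comes from the product of $q$ factors $M/\delta$. As in Chambers' relation [18], this gives

$$
\operatorname{tr}T_q(k)=\tau_0\pm2\delta^{-q}\cos qk .\tag{7}
$$

The first bound therefore follows if the trace vanishes at some real $k$.

Let $u'$ run from $0$ to $u$. By the gap hypothesis and Eq. (A2), $T_q$ has no eigenvalue on the unit circle. Its expanding subspaces thus form a continuous real plane bundle over the cylinder of pairs $(k,u')$.

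At $u'=0$, the matrix $M$ is multiplication by $a+e^{ip}$ on $\mathbb R^2\cong\mathbb C$. Hence $T_q$ is a complex $2\times2$ matrix of determinant one. The argument for Eq. (7) gives its complex trace as

$$
X_0\pm\delta^{-q}e^{iqk},\qquad X_0=\operatorname{tr}\begin{pmatrix}2/\lambda&-1\\1&0\end{pmatrix}^{q}.
$$

Factoring $w$ in $e^{i\theta}$ gives $w_1\cdots w_q=(\lambda/2)^q(X_0\pm2\cos q\phi)$. The first hypothesis thus says that $|\delta|^{-q}>|X_0|+2$, so the complex trace winds $q$ times around $[-2,2]$. This trace equals $\mu(1+\mu^{-2})$, where $\mu(k)$ is the expanding eigenvalue. Hence $\mu$ winds $q$ times around zero.

A complex line bundle over a circle is trivial. Choose a frame $(e,ie)$ at $u'=0$ and extend it to a real frame over the cylinder. In this frame, $T_q$ acts on the expanding plane by a real matrix $X(k,u')$, and $\det X>0$ by continuity. The function

$$
f=(X_{11}+X_{22})+i(X_{21}-X_{12})
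$$

never vanishes, because $|f|^2=\sum X_{ij}^2+2\det X$. At $u'=0$ it equals $2\mu$. It therefore winds $q$ times at $u'=u$ as well, and its real part $\operatorname{tr}X$ vanishes at some $k$. There,

$$
\operatorname{tr}T_q=\operatorname{tr}X+\operatorname{tr}X^{-1}=(1+1/\det X)\operatorname{tr}X=0 .
$$

Finally, $|\mu_2|\le4|\delta|^{-q}+3|\mu_1|$ and $|\delta|<1$, which gives the second bound. ∎

The argument is related to Herman's observation that a nonzero degree obstructs uniform hyperbolicity [19]. Here the degree acts inside the expanding plane and limits how far its two growth rates can separate.

## IV. Anderson localization and topological phases in incommensurate lattices

From now on $\alpha$ is irrational. Appendix A proves that, for $a\ne0$,

$$
\Lambda(\epsilon)=2\ln|\delta|+\max(|\epsilon|,g_1)+\max(|\epsilon|,g_2).\tag{8}
$$

Setting $\epsilon=0$ gives, at every energy,

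$$
\kappa\gamma=F+g_1-h .\tag{9}
$$

By (F3), $\gamma$ and $g_1$ cannot both be positive on the spectrum. Both are nonnegative, so on the spectrum

$$
\kappa\gamma=\max(0,F-h),\qquad g_1=\max(0,h-F).\tag{10}
$$

The first identity extends by continuity to the zeros of $a$ in $\Sigma$. Mobility edges thus obey the single equation $F(E)=h$. We have no closed form for $F$, but Lemma 1 controls it at the edges of the topological gaps.

**Theorem 1 (protected gap edges).**

*(a) Let $0<|a|<a_*:=2e^{-h}/\lambda$. Then $\mathcal H_a$ has a gap around zero. At its edges $F\le h/2$, and the Lyapunov exponent vanishes.*

*(b) If $\lambda<2$, the energies $E_m$ lie in $\kappa-1$ distinct gaps of $H$. At both edges of each gap, $F\le h/2$ and $\gamma=0$.*

*(c) If $\lambda\ge2$, then $E_m\in\Sigma$ and $\kappa\gamma(E_m)=\ln(\lambda/2)$.*

*For $\kappa=2$ and every $\lambda>0$,*

$$
\min_{E\in\Sigma}\gamma(E)=\tfrac12\max\{0,\ln(\lambda/2)\}.\tag{11}
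$$

*Proof.* (a) Let $\Delta(a)$ be the distance from zero to $\sigma(\mathcal H_a)$. By Eq. (2) and (F2), the weighted shift $S^{-1}w$ has spectral radius $1/a_*$. Its spectrum is invariant under rotations. Hence $\Delta(a)>0$ for $|a|<a_*$, and $\Delta(\pm a_*)=0$.

Fix $|u|<\Delta(a)$. The interval $[-|u|,|u|]$ stays free of spectrum, for all phases, at all frequencies $\omega'$ close to $\omega$. Indeed, an approximate eigenvector can be cut off to $n$ cells with error $O(1/n)$. On those cells the two operators differ by $O(n|\omega-\omega'|)$ after a shift of phase.

Along rational approximants of $\omega$ we also have $|a^qw_1\cdots w_q|\le4(|a|/a_*)^q<1$ for large $q$, since $|X_0|\le2e^{qh}$. Lemma 1 therefore applies, and (F1) gives $g_2-g_1\le-\ln|\delta|$. That is,

$$
F\le g_1 .\tag{12}
$$

By continuity this also holds at $|u|=\Delta(a)$, which lies in the spectrum. There Eq. (10) gives $F\le\max(0,h-F)$. Hence $F\le h/2$ and $\gamma=0$.

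(b) For $\lambda<2$ we have $a_*>1$. So at $E_m$ we have $0<|a|<a_*$ and $|u|<\Delta(a)$. Move $E$ in either direction until $|u|=\Delta(a)$ for the first time. This must happen, since $|a|$ cannot pass $a_*$ before then, while $|u|\to\infty$ as $|E|\to\infty$.

It also happens before $a$ vanishes. Testing $D$ on a long plane wave gives

$$
\Delta(a)^2\le(1-|a|)^2+a^2\lambda^2/2 .
$$

On the other hand, $u^2=1+aU_\kappa$, and $|U_\kappa|=|E|<2$ at each zero of $a$. Thus $|u|>\Delta(a)$ in a punctured neighborhood of each such zero.

The stopping point is therefore an edge of the gap of $H$ containing $E_m$. Equation (12) holds there by continuity, and we conclude as in (a). The gaps are distinct because the zeros of $a$ interlace the $E_m$.

(c) At $u=0$ we have $C=-\operatorname{diag}(w^2,1)$, so $\Lambda(\epsilon)=2\ln(\lambda/2)+2|\epsilon|$ for $\lambda\ge2$. This gives $\gamma(E_m)$, and (F3) gives $E_m\in\Sigma$.

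For $\kappa=2$ we have $a=1$, and Eq. (9) gives $2\gamma\ge\ln(\lambda/2)$ when $\lambda\ge1$. With (b) and (c), this proves Eq. (11). ∎

Part (a) covers the SSH chain of Ref. [7], with intracell hopping $m+W\cos\theta$ and intercell hopping $1$, through $a=m$ and $\lambda=W/m$. The localization length diverges at the gap edges throughout its gapped topological phase. This includes the region classified there as localized.

We now turn to the onset of localization. It occurs at the outer edges of the spectrum, where Eq. (6) can be rewritten with nonnegative matrices.

**Theorem 2 (sharp threshold).** *The equation $F(E_*)=h$ has exactly one solution $\lambda_c=\lambda_c(\kappa,\alpha)$, and $0<\lambda_c<1$.*

*(a) The exponent $\gamma$ vanishes on all of $\Sigma$ if and only if $\lambda\le\lambda_c$. For $\lambda<\lambda_c$, we have $F<h$ on $\Sigma$. For $\lambda>\lambda_c$, we have $\gamma(\pm E_*)>0$.*

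*(b) We have $0.49<\lambda_c<0.65$ for $\kappa=2$, and $\lambda_c<1/(\kappa-1)$ for $\kappa\ge3$.*

*(c) Let $2\cosh\beta$ be the norm of Harper's operator $S+S^*+2\cos(\phi+s\omega)$. Then, uniformly in $\alpha$,*

$$
\lambda_c=\frac{\beta}{\kappa\sinh\beta}\,\bigl[1+O(1/\kappa)\bigr].\tag{13}
$$

The proof is in Appendices B and C. The interval in (b) holds for every irrational $\alpha$ and contains the finite-size estimate $0.55$ of Ref. [6].

To pass from exponents to states, define the relatively open sets

$$
\Sigma_{\rm ext}=\{E\in\Sigma:F<h\},\qquad
\Sigma_{\rm loc}=\{E\in\Sigma:F>\max(h,\ln|\delta|)\}.
$$

Call $\alpha$ Diophantine if $\operatorname{dist}(j\alpha,\mathbb Z)\ge cj^{-b}$ for some $b,c>0$ and all $j\ge1$.

**Theorem 3 (spectral type).** *Let $\alpha$ be Diophantine. For almost every $\phi$:*

*(a) The spectrum is purely absolutely continuous on $\Sigma_{\rm ext}$. It is pure point on $\Sigma_{\rm loc}$, with exponentially decaying eigenstates.*

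*(b) Absolutely continuous spectrum exists if and only if $\lambda<1$. For $\lambda<\lambda_c$ there is no other spectrum.*

*(c) Exponentially localized eigenstates exist if and only if $\lambda>\lambda_c$.*

*The set $\Sigma_{\rm loc}$ is all of $\{E\in\Sigma:\gamma>0\}$ if $\lambda\le2/3$, and also if $\kappa=2$ and $\lambda\le2$.*

Appendix D gives the proof. Extended states survive all the way to $\lambda=1$ because of Theorem 1, which places the edges of the topological gaps inside $\Sigma_{\rm ext}$. The resulting phase diagram is as follows.

| Modulation | Extended states | Localized states | $\min_\Sigma\gamma$ |
|---|---|---|---|
| $0<\lambda<\lambda_c$ | whole spectrum | none | $0$ |
| $\lambda_c<\lambda<1$ | present | present | $0$ |
| $1\le\lambda\le2$ | none | present | $0$ |
| $\lambda>2$ | none | present | $\frac12\ln(\lambda/2)$ for $\kappa=2$ |

## V. Summary

We have proved that the off-diagonal mosaic lattice has a single localization threshold for every $\kappa\ge2$, and that extended and localized states coexist exactly for $\lambda_c<|\lambda|<1$. The topological and localization properties of the model are linked: the localization length diverges at the edges of the gaps that host its constant-energy edge modes, for as long as those gaps are open.

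Some questions remain.

- For $1\le\lambda<2$, we have not shown that the energies with $\gamma=0$ carry positive spectral weight.
- We have not determined the spectral type where $F=h$, or where $F=\ln|\delta|>h$.
- For odd $\kappa$, the parity argument of Ref. [8] gives $\gamma(0)=0$ at every $\lambda$. For even $\kappa\ge4$ and $\lambda>2$, the value of $\min_\Sigma\gamma$ is open.

## Appendix

We first derive the duality formula. We then prove the existence of the threshold, compute it for large $\kappa$, and determine the spectral type.

### APPENDIX A. The duality formula

Let $\omega=2\pi l/q$. Let $\mathcal P(z,k)$ be the determinant of the $2q\times2q$ Bloch matrix of Eq. (4), at complex phase $\phi=z$ and momentum $k$. We evaluate it twice, using the identity between the determinant of a periodic block tridiagonal matrix and the characteristic polynomial of its transfer matrix [20].

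In position space, with $C_q$ the $q$-step product,

$$
\pm\mathcal P=\operatorname{tr}C_q(z)-2\cos(qk)\prod_{s=1}^q aw(z+s\omega).\tag{A1}
$$

Next insert

$$
(x_s,y_s)=e^{iks}\sum_{n\bmod q}(-e^{iz})^ne^{ins\omega}\,\xi_n .
$$

Equation (4) becomes $\delta(\xi_{n+1}+\xi_{n-1})=\tilde M(k+n\omega)\xi_n$, where

$$
\tilde M(p)=a+\cos p+i\sigma_z\sin p-u\sigma_x .
$$

The boundary condition is $\xi_{n+q}=\zeta\xi_n$ with $\zeta=(-e^{-iz})^q$. A constant spin rotation sends $\sigma_z\mapsto\sigma_y$ and $\sigma_x\mapsto-\sigma_x$, turning $\tilde M$ into $M$. Hence

$$
\pm\mathcal P=\delta^{2q}\zeta^{-2}\det[T_q(k)-\zeta].\tag{A2}
$$

Set $z=\theta+i\epsilon$ with $\epsilon\ge0$, and average $\ln|\mathcal P|$ over $\theta$ and $k$. Since $\det C_q=(\prod aw)^2$, the $k$-average in Eq. (A1) is the logarithm of the spectral radius of $C_q(z)$. Jensen's formula gives the $\theta$-average in Eq. (A2). At the rational frequency we obtain

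$$
\Lambda(\epsilon)=2\ln|\delta|+\frac1q\Bigl\langle\max\{2q\epsilon,\ q\epsilon+\ln|\mu_2|,\ \ln|\mu_1\mu_2|\}\Bigr\rangle_k .
$$

Now approach an irrational frequency. The left side converges by (F1). The last term converges to $\max\{2\epsilon,\epsilon+g_2,g_1+g_2\}$. For the lower bound, move the maximum outside the average and use (F1). For the upper bound, apply (F2) to $T$ and its second exterior power. This proves Eq. (8).

### APPENDIX B. The localization threshold

Conjugation by $i\sigma_y$ reverses the sign of $u$, and $M_{-a,-u}(p+\pi)=-M_{a,u}(p)$. So $F$ is even in $a$ and in $u$. In this appendix we replace $a,u,\delta$ by their absolute values.

**A positive form of the dual chain.** Choose $r,r'\ge0$ with $rr'=\delta^2$, and put $\chi_n=\xi_n-r\sigma_x\xi_{n-1}$. Equation (6) then maps $(\chi_n,\xi_n)$ to $(\chi_{n+1},\xi_{n+1})$ by

$$
\mathcal M=\begin{pmatrix}r'\sigma_x&K\\r'\sigma_x&K+r\sigma_x\end{pmatrix},\qquad
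K=\begin{pmatrix}a+\cos p&v+\sin p\\v-\sin p&a+\cos p\end{pmatrix},\tag{B1}
$$

where $v=u-r-r'$. The top exponent of $\mathcal M$ is $F$. Its entries are nonnegative when $a\ge1$ and $v\ge1$. We use repeatedly that $|\mathcal M|\le\mathcal M'$ entrywise implies the same inequality between top exponents.

**Lemma 2.** *(i) For any $u_0\ge u$ with $u_0>0$,*

$$
e^F\le u_0+\delta^2/u_0+\langle|a+e^{ip}|\rangle .
$$

*(ii) If $a\ge1$ and $v\ge1$, then*

$$
e^F\ge a+\sqrt{(u-r')^2-1}.
$$

*Proof.* (i) We have $\|M\|=u+|a+e^{ip}|$. In one step of Eq. (6), the quantity $|\xi_n|+(\delta^2/u_0)|\xi_{n-1}|$ grows by a factor of at most $u_0+\delta^2/u_0+|a+e^{ip}|$. Average the logarithm and use concavity.

(ii) Since $\mathcal M\ge0$, $F$ is at least the exponent of its lower right block $M-r'\sigma_x$. Put $Y=\sqrt{(u-r')^2-\sin^2p}$. By the Cauchy-Schwarz inequality, this block multiplies the geometric mean of the components of a positive vector by at least $a+\cos p+Y$. Pairing $p$ with $p+\pi$ gives

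$$
F\ge\tfrac12\bigl\langle\ln[(a+Y)^2-\cos^2p]\bigr\rangle .
$$

The quantity in square brackets equals $a^2+2aY+(u-r')^2-1$, which is at least $\bigl(a+\sqrt{(u-r')^2-1}\bigr)^2$. ∎

We will use $\langle|1+e^{ip}|\rangle=4/\pi$ and $\langle|a+e^{ip}|\rangle\le\sqrt{a^2+1}$.

**The top of the spectrum.** The norm $E_*=\|H\|$ is convex and even in $\lambda$. So it is at least $2$ and nondecreasing for $\lambda>0$. For $E=2\cosh\tau\ge2$,

$$
a=\frac{\sinh(\kappa-1)\tau}{\sinh\tau},\qquad u-a=\frac{\cosh(\kappa-\frac12)\tau}{\cosh(\tau/2)}.\tag{B2}
$$

Both are at least $1$ and nondecreasing in $E$.

We have $u>\|D\|$ for large $E$, and equality implies $E\in\Sigma$. It follows that $u=\|D\|$ at $E_*$. Let $\nu(\ell)$ be the norm of $\frac12(S+S^*)+\ell\cos(\phi+s\omega)$, whose spectrum is symmetric. Diagonal elements and long constant vectors give $\nu(\ell)\ge\max(\ell,\sqrt{1+\ell^2/2})$. Taking the real part of $D$, and expanding $D^*D$, gives at $E_*$

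$$
a+\nu(a\lambda)\le u\le a+\nu(a\lambda)+\frac{(1+a\lambda)^2}{2a},\qquad u\le a+1+a\lambda .\tag{B3}
$$

In particular $u\ge1+2\delta$. Lemma 2(ii) with $r=r'=\delta$ then yields, for every $\lambda$,

$$
e^{F(E_*)}>1+\delta .\tag{B4}
$$

So $F(E_*)>h$ for all $\lambda\ge1$.

**Uniqueness of the threshold.** For $\lambda\le1$ and $E\ge2$, choose $r=\delta R$ and $r'=\delta/R$. Then $r+r'=a$, so $v=u-a$ does not depend on $\lambda$. By Eq. (B2), the entries of $\mathcal M$ are nonnegative and nondecreasing in $E$. Hence $F$ is nondecreasing in $E\ge2$.

The matrix $\mathcal M/R$ has top exponent $F-h$. It is built from $K/R$, $\delta/R^2$ and $\delta$. Since $\lambda R$ decreases with $\lambda$, raising $\lambda$ to $\lambda'\le1$ at fixed $E$ multiplies each entry by at least $\lambda'/\lambda$.

Combining the two monotonicities, the continuous function $F(E_*)-h$ is strictly increasing on $(0,1]$. It tends to $-\infty$ as $\lambda\to0$ and is positive at $\lambda=1$. It therefore has a unique zero $\lambda_c\in(0,1)$.

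**Proof of Theorem 2(b).** Let $\kappa=2$, so $a=1$.

At $\lambda=0.65$, Eq. (B3) gives $u>2.1$ at $E_*$. Take $r'=0.11$, so that $r+r'<1.08$. Lemma 2(ii) gives $e^F\ge1+\sqrt{1.99^2-1}>2.72>R$.

At $\lambda=0.49$ we have $u\le2.49$. Lemma 2(i) gives $e^F<3.79<R$.

For $\kappa\ge3$, take $\lambda=1/(\kappa-1)$ and $E=2$. Then $a=\kappa-1$, $u=a+1$ and $r'=\delta/R<1/4$. Lemma 2(ii) gives $e^F>2a>R$, and $F(E_*)\ge F(2)$.

**Proof of Theorem 2(a).** Let $\lambda\le\lambda_c$. We show that every $E\in\Sigma$ satisfies $F(E)\le F(E_*)$ or $F(E)<h$. By Eq. (10), this suffices. Energies $|E|\ge2$ were handled above.

For $|E|\le2$, the trigonometric form of $U_n$ gives $a\le\kappa-1$ and $|u-a|\le1$. Take $r=r'=\delta$, so that $v=u-\lambda a$. At $E=2$ the parameters are

$$
a'=\kappa-1,\qquad v'=1+(1-\lambda)(\kappa-1).
$$

We always have $|a-1|\le a'-1$ and $v\le v'$.

Suppose first that $v\ge2-v'$. Then $|a+\cos p|\le a'+\cos p$ and $|v\pm\sin p|\le v'\pm\sin p$. Entrywise comparison gives $F(E)\le F(2)\le F(E_*)$.

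Otherwise $u<\lambda a+1-(1-\lambda)(\kappa-1)$, and we use Lemma 2(i).

- If $\kappa=2$, then $u<2\lambda$ and $\lambda<0.65$. So $e^F\le2\lambda+\lambda/8+4/\pi<2.66<R$.
- If $\kappa\ge3$, then $\lambda<1/2$, so $u<a/2$. With $u\ge a-1$ this gives $a<2$, $u<1$ and $\delta<1/2$. So $e^F\le5/4+\sqrt5<2+\sqrt3<R$. ∎

### APPENDIX C. Large mosaic intervals

Take $\kappa\ge3$, $\lambda=\lambda_c<1/2$ and $E=E_*$, so that $e^F=R$. All constants below are absolute.

With $r'=\delta/R\le a/8$, Lemma 2(ii) gives

$$
2/\lambda\ge R\ge a+u-r'-1\ge 15a/8 .
$$

Thus $\delta$ and $r'$ are bounded, and so is $u-a$ by Eq. (B3). The two parts of Lemma 2 now give $R=2a+O(1)$. Since $R=2/\lambda+O(1)$ and $a\ge\kappa-1$, we get $a\lambda=1+O(1/\kappa)$.

The function $\nu$ is $1$-Lipschitz, so Eq. (B3) gives

$$
u-a=\nu(1)+O(1/\kappa)=\cosh\beta+O(1/\kappa).
$$

Here $\sqrt{3/2}\le\cosh\beta\le2$, so $\beta$ stays away from $0$ and $\infty$. By Eq. (B2), $\cosh(\kappa-1)\tau\le u-a$, so $\tau=O(1/\kappa)$. It follows that $\kappa\tau=\beta+O(1/\kappa)$, and then

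$$
a=\frac{\kappa\sinh\beta}{\beta}\,[1+O(1/\kappa)].
$$

Together with $a\lambda=1+O(1/\kappa)$, this proves Eq. (13). ∎

### APPENDIX D. Extended and localized states

The integrated density of states $N$ is continuous, and $dN$ is the phase average of the spectral measures of one cell. A set of $dN$-measure zero therefore has no spectral weight for almost every $\phi$. In particular, we may discard the zeros of $a$.

**Extended states.** This part follows the standard route used in [5,10]. On $\Sigma_{\rm ext}$ we have $\lambda<1$, $\gamma=0$ and $g_1>0$. By Eqs. (2) and (8), the analytic $SL(2,\mathbb R)$ cocycle $C/(aw)$ has zero exponent in a complex strip. Avila's almost reducibility theorem [21] then conjugates it, in a fixed strip, arbitrarily close to a constant.

We next use Eliasson's theorem in its discrete form [22]. At a Diophantine frequency, an analytic cocycle close enough to a constant is conjugate to a constant rotation whenever its rotation number is Diophantine relative to $\omega$. This property of the rotation number is preserved by conjugation.

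By oscillation theory, the rotation number is $\pm\pi\kappa N(E)$ modulo $\pi$. Since $N$ is continuous, it is Diophantine relative to $\omega$ for $dN$-almost every $E$. At those energies all solutions are bounded, so they carry no singular spectral weight [23]. The remaining energies carry no weight for almost every $\phi$.

**Localized states.** We adapt Jitomirskaya's interpolation argument [24], which Han and Schlag extended to even potentials with acceleration one [25]. Fix $\phi$ such that no $w_s$ vanishes and

$$
|\sin(\phi+j\omega/2)|\ge c(1+|j|)^{-2}\qquad(j\in\mathbb Z)
$$

for some $c>0$. Almost every $\phi$ qualifies. By Schnol's theorem, it suffices to show that a polynomially bounded solution of Eq. (4) decays exponentially when $E\in\Sigma_{\rm loc}$.

For such $E$ we have $\gamma>0$ and $g_1=0<g_2$. Thus $\Lambda(\epsilon)=\Lambda_0+|\epsilon|$ for $|\epsilon|\le g_2$, where $\Lambda_0=\Lambda(0)$. Also $u\ne0$, because at $u=0$ the slopes of $\Lambda$ are $0$ and $\pm2$. Fix $0<\eta<\min(g_2/50,\kappa\gamma/80)$.

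Let $C_n=C(\phi+n\omega)\cdots C(\phi+\omega)$ and $P_n=(C_n)_{11}$. This is the determinant of $u-\mathcal H_a$ on cells $1,\dots,n$. Reversing the block shows that it is even in $\vartheta=\phi+(n+1)\omega/2$.

Apply (F2) on the lines $\operatorname{Im}\vartheta=\pm g_2$. The $j$th Fourier coefficient of $P_n$ is then at most $c\,e^{n(\Lambda_0+g_2+\eta)-|j|g_2}$. For large $n$, truncation gives a polynomial $Q_n$ with

$$
|P_n-Q_n(\cos\vartheta)|\le e^{n(\Lambda_0-3\eta)},\qquad\deg Q_n\le d:=\lceil1.1n\rceil .\tag{D1}
$$

The identities

$$
u(C_n)_{21}=P_n+a^2w_n^2P_{n-1},\qquad uCe_2=-Ce_1-a^2w^2e_1
$$

express all entries of $C_n$ through $P_n,P_{n-1},P_{n-2}$ at shifted phases, with bounded coefficients. Since $\max\|C_n\|\ge e^{n\Lambda_0}$, one of any three consecutive large $n$ satisfies

$$
\max_\vartheta|P_n|\ge e^{n(\Lambda_0-\eta)} .\tag{D2}
$$

Call a block of $n$ cells good if its determinant has modulus at least $e^{n(\Lambda_0-3\eta)}$. Say that it surrounds cell $s$ if it contains $s$ at distance at least $n/10$ from both ends.

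In a good block, consider the Green function from an end to a cell at distance $b$. Cramer's rule and (F2), applied to $C$ and to $aw$, bound it by $c\,e^{-\kappa\gamma b+4\eta n}$. Hence, if a good block surrounds $s$,

$$
|x_s|+|y_s|\le c\,e^{-\kappa\gamma n/20}\times(\text{largest amplitude adjacent to the block}).\tag{D3}
$$

After a translation, the solution is nonzero on cell $0$. Then for large $n$ no good block surrounds $0$. Given a distant cell $s$, choose $n\in[|s|/2-3,|s|/2]$ satisfying Eq. (D2), and suppose no good block surrounds $s$ either.

We then have about $1.6n$ blocks that are not good. Choose $d+1$ of them whose offsets $j$ form two runs of consecutive integers. At the nodes $\vartheta_j=\phi+(j+\frac{n+1}2)\omega$, Eq. (D1) gives $|Q_n|\le2e^{n(\Lambda_0-3\eta)}$.

The Lagrange basis polynomials for the nodes $\cos\vartheta_j$ are bounded by $e^{o(n)}$ on $[-1,1]$. To see this, factor each difference of cosines into two sines. The arithmetic conditions on $\omega$ and $\phi$ keep every sine in the denominator above $n^{-B}$ for some $B$. Apply Koksma's inequality on each run to the zero-mean function $\ln|2\sin(x/2)|$, truncated at that level. Its variation is $O(\ln n)$, and the discrepancy of the run is a negative power of $n$. So the logarithm of the numerator is at most $o(n)$ and that of the denominator is at least $-o(n)$, after cancelling the common powers of $2$.

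Interpolation now gives $\max|P_n|\le e^{n(\Lambda_0-3\eta)+o(n)}$, contradicting Eq. (D2). A good block therefore surrounds $s$, and Eq. (D3) gives exponential decay. This proves Theorem 3(a).

**The remaining statements.** Every nonempty relatively open subset of $\Sigma$ has positive spectral weight.

For $\lambda<1$, Theorem 1(b) shows that $\Sigma_{\rm ext}$ is nonempty. For $\lambda<\lambda_c$ it equals $\Sigma$, by Theorem 2. For $\lambda\ge1$, the hoppings become arbitrarily small on both half-lines, which excludes absolutely continuous spectrum [26]. This proves (b).

For $\lambda>\lambda_c$, Theorem 2 and Eq. (B4) give $\pm E_*\in\Sigma_{\rm loc}$. For $\lambda\le\lambda_c$, the transfer matrices grow subexponentially on $\Sigma$ by (F2) and have determinant one. No solution can then decay exponentially. This proves (c).

Finally, $F\ge\ln|\delta|$ always holds. An energy with $\gamma>0$ can thus lie outside $\Sigma_{\rm loc}$ only if $F=\ln|\delta|>h$. For $\kappa=2$ and $\lambda\le2$ this is impossible, since $\delta\le1$. For $\lambda\le2/3$ it would force $|a|>2R/\lambda>7$, and then $|u|-1\ge|a|-2\ge2|\delta|$. Lemma 2(ii) with $r=r'=|\delta|$ would give $e^F\ge|a|>|\delta|$, a contradiction. ∎

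## References

[1] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[2] I. Mondragon-Shem, T. L. Hughes, J. Song, and E. Prodan, Phys. Rev. Lett. **113**, 046802 (2014).

[3] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[4] Y. Wang *et al.*, Phys. Rev. Lett. **125**, 196604 (2020).

[5] Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, *Exact mobility edges for 1D quasiperiodic models*, arXiv:2110.00962.

[6] Q.-B. Zeng and R. Lü, Phys. Rev. B **104**, 064203 (2021), arXiv:2106.07517.

[7] L.-Z. Tang, S.-N. Liu, G.-Q. Zhang, and D.-W. Zhang, *Topological Anderson insulators with different bulk states in quasiperiodic chains*, arXiv:2201.00988.

[8] Y.-C. Zhang, R. Yuan, and Y. Wang, Phys. Rev. B **111**, 064201 (2025), arXiv:2212.10715.

[9] X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, Phys. Rev. Lett. **131**, 176401 (2023).

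[10] Y. Wang and Q. Zhou, *Exact new mobility edges*, arXiv:2501.17523.

[11] D. A. Miranda, T. V. C. Antão, and N. M. R. Peres, *Su-Schrieffer-Heeger quasicrystal: Topology, localization, and mobility edge*, arXiv:2402.05651.

[12] A. Avila, Acta Math. **215**, 1 (2015).

[13] L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, *Multiplicative Jensen's formula and quantitative global theory of one-frequency Schrödinger operators*, arXiv:2306.16387.

[14] S. Lee, T. Čadež, and K.-M. Kim, Phys. Rev. B **113**, 174202 (2026).

[15] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014), arXiv:1306.1605.

[16] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[17] C. A. Marx, Nonlinearity **27**, 3059 (2014); K. Alkorn and Z. Zhang, arXiv:2105.08362.

[18] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[19] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

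[20] L. G. Molinari, *Identities and exponential bounds for transfer matrices*, arXiv:1210.8001.

[21] A. Avila, arXiv:1006.0704 and arXiv:2308.11071.

[22] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); S. Hadj Amor, Commun. Math. Phys. **287**, 565 (2009).

[23] S. Khan and D. B. Pearson, Helv. Phys. Acta **65**, 505 (1992); G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).

[24] S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).

[25] R. Han and W. Schlag, *Avila's acceleration via zeros of determinants, and applications to Schrödinger cocycles*, arXiv:2212.05988.

[26] J. Dombrowski, Proc. Amer. Math. Soc. **69**, 95 (1978); B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).
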